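\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\kw}{\mathrm{kw}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}_2}
\begin{document}
\title{On the Gersten-Witt Spectral Sequence of Cellular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gersten-Witt spectral sequence of a smooth projective cellular variety need not degenerate. We realize every page allowed by periodicity, over any perfect field of characteristic not \(2\), and in asymptotically minimal dimension over algebraically closed fields. The same varieties give arbitrarily long differentials in the Atiyah-Hirzebruch spectral sequence for \(\KO\)-theory, and show that Tate Milnor-Witt motives do not determine Witt groups.
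\end{abstract}

\maketitle

\section{Introduction}
Let \(k\) be a perfect field in which \(2\) is invertible. A smooth \(k\)-variety \(X\) has two kinds of Witt-theoretic cohomology: Balmer's Witt groups \(\W^i(X)\), which depend on \(i\) modulo \(4\), and the cohomology groups of the Witt sheaf \(\mathbf{W}\). They are related by the \emph{Gersten-Witt spectral sequence} (\cite{BW}, \cite{BGPW})
\[
E_2^{p,q}=\begin{cases}\HH^p(X,\mathbf{W})&q\equiv0\bmod 4\\0&\textrm{else}\end{cases}\quad\Longrightarrow\quad\W^{p+q}(X).
\]
From the second page on, only the differentials \(d_{4r+1}\), \(r\geq1\), can be nonzero.

Suppose now that \(X\) is projective and \emph{cellular}, i.e. filtered by closed subsets whose successive differences are affine spaces. Then \(\HH^*(X,\mathbf{W})\) is comparatively easy to compute, and one would like to read off the Witt groups from it. Over \(\mathbb{C}\) this has a topological counterpart. Zibrowius \cite{Z1} proved that
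\begin{equation}\label{zib}
\W^i(X)\cong\KO^{2i-1}(X(\mathbb{C})),
\end{equation}
and the right-hand side is given by the cohomology of the operator \(Sq^2\) exactly when the Atiyah-Hirzebruch spectral sequence collapses at \(E_3\).

Such a collapse has been proved for one family after another: Grassmannians (\cite{KH1}), Hermitian symmetric spaces (\cite{KH2}, \cite{Z1}), full flag manifolds of classical type (\cite{KKO}), toric manifolds (as a consequence of \cite{BB}) and, recently, certain flag bundles (\cite{MT}). Over a general field, the Witt groups of Grassmannians (\cite{BC}) likewise agree with their Witt sheaf cohomology (\cite{We}). Having only even cells is not a sufficient reason, as the cones of Adams' elements \(\mu_{8r+1}\) (\cite{Ad}) show, but these cones are not projective varieties.

Do the two spectral sequences degenerate for all smooth projective cellular varieties, or at least at a page independent of the variety? The computations above leave this open, and we know of no earlier counterexample. We show that the answer is negative on every page. Our main result is the following (Theorem \ref{main} and Corollary \ref{sharp}).

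\begin{theorem}\label{intro1}
Let \(k\) be algebraically closed. For every \(r\geq1\) there is a smooth projective cellular variety \(X_r\) whose Gersten-Witt spectral sequence has \(d_{4r+1}\neq0\) and \(d_t=0\) for all other \(t\geq2\). As \(r\to\infty\), one can take
\[\dim X_r=4r+O(r/\log r).\]
\end{theorem}

A nonzero \(d_{4r+1}\) requires dimension at least \(4r+1\), so the leading term is optimal. In other words, the obvious bound for the last nonzero page in terms of the dimension is asymptotically sharp on cellular varieties. We do not determine the exact minimal dimension.

The varieties are explicit. They are projective bundles over products of two Grassmannians, and they carry \(\mathbb{G}_m\)-actions with isolated rational fixed points. The first one is
\[X_1=\PP(U\otimes\mathcal{E}nd(V))\longrightarrow\Gr(2,4)\times\Gr(2,6),\]
where \(U\) and \(V\) are the tautological bundles. Its Witt sheaf cohomology has total dimension \(12\) over \(\FF\), whereas its four Witt groups have total dimension \(10\).

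At the price of a larger dimension, the hypothesis on the field can be removed (Theorem \ref{allfields}).

\begin{theorem}
For every \(r\geq1\) there is a smooth projective \(\mathbb{Z}\)-scheme of relative dimension \(20r+14\) whose base change to any perfect field of characteristic not \(2\) is cellular and has \(d_{4r+1}\neq0\).
\end{theorem}

The proofs treat the Gersten-Witt spectral sequence as the Bockstein spectral sequence of the periodicity element \(\beta\) in connective Witt theory \(\kw\). When \(\W(k)=\FF\), the coefficient ring is the principal ideal domain \(\FF[\beta]\), and a differential \(d_{4r+1}\) corresponds to a summand \(\FF[\beta]/\beta^r\) of \(\kw^*(X)\). Now \(\kw^*(\PP(E))\) contains the cokernel of the Euler class of \(E\). It is therefore enough to find a vector bundle whose Euler class is \(\beta^r\) times a generator of the top cohomology of the base. We find one among symmetric powers (Proposition \ref{euler}). In the smallest case, the relevant term can also be seen in the ternary law of Hermitian K-theory computed by Fasel and Haution \cite{FH}.

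Over the complex numbers we obtain two further statements (Corollary \ref{motive} and Theorem \ref{ko}). The first one uses the decomposition of Tate Milnor-Witt motives due to Fasel and Yang \cite{FY}.

\begin{theorem}
Let \(k=\mathbb{C}\) and let \(X_r\) be as in Theorem \ref{intro1}.
\begin{enumerate}
\item There is a product of Grassmannians with the same Milnor-Witt motive as \(X_r\) and different Witt groups.
\item In the Atiyah-Hirzebruch spectral sequence for \(\KO^*(X_r(\mathbb{C}))\), the first nonzero differential after \(d_2\) is \(d_{8r+2}\).
\end{enumerate}
\end{theorem}

The following symbols keep their meaning in all sections:
\[\begin{array}{c|c}
\KW,\ \kw&\textrm{The Witt theory spectrum and its connective cover}\\
\beta&\textrm{The periodicity element, in }\kw^{-4}(k)\\
\mathrm{I}(k)&\textrm{The ideal of forms of even rank in }\W(k)\\
\PP(E)&\textrm{The bundle of lines in }E\\
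e(E)&\textrm{The Euler class of \(E\) in }\kw\\
G_m&\textrm{The Grassmannian }\Gr(2,2m+2),\textrm{ of dimension }4m\\
U,\ V&\textrm{The tautological bundles on }G_m\times G_{m'}\\
N_s,\ r_s&\textrm{The integers }s2^s\textrm{ and }(s-1)2^s+1
\end{array}\]

\section{The \(\beta\)-Bockstein Spectral Sequence}

\subsection{Connective Witt theory}
For \(A\in\mathrm{SH}(k)\) and a closed subset \(Z\) of a smooth variety \(X\), put
\[A^i_Z(X)=[\Sigma^\infty X/(X\setminus Z),\Sigma^iA].\]
We use the following known facts.
\begin{enumerate}
\item[(K1)] There is a commutative ring spectrum \(\KW\), on which the Hopf element \(\eta\) is invertible, with natural multiplicative isomorphisms \(\KW^i_Z(X)\cong\W^i_Z(X)\) (\cite{Ho}, \cite{PW2}, \cite{An1}). Its homotopy sheaves are \(\mathbf{W}[\beta^{\pm1}]\), with \(\beta\) in homotopical degree \(4\).
\item[(K2)] The cover \(\kw=\tau_{\geq0}\KW\) for the homotopy \(t\)-structure is a ring spectrum with \(\kw^*(k)=\W(k)[\beta]\). Multiplication by \(\beta^j\) identifies \(\Sigma^{4j}\kw\) with \(\tau_{\geq4j}\KW\), and \(\kw/\beta\) represents Witt sheaf cohomology (\cite{BH}). In particular there is a long exact sequence
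\begin{equation}\label{bock}
\cdots\to\kw^{i+4}(X)\xrightarrow{\beta}\kw^i(X)\to\HH^i(X,\mathbf{W})\to\kw^{i+5}(X)\xrightarrow{\beta}\cdots.
\end{equation}
\item[(K3)] If \(E\) is a vector bundle of odd rank on a smooth variety \(B\), the pull-back \(\kw^*(B)\to\kw^*(\PP(E))\) is an isomorphism. This holds for every spectrum on which \(\eta\) is invertible (\cite{An2}, \cite{Ha}).
\end{enumerate}

\begin{lemma}\label{vanish}
Let \(A\in\mathrm{SH}(k)\) be a spectrum on which \(\eta\) is invertible, let \(X\) be smooth and let \(c,t\in\mathbb{Z}\).
\begin{enumerate}
\item If the homotopy sheaves \(\pi_qA\) vanish for \(q>t\) and \(\operatorname{codim}Z\geq c\), then \(A^i_Z(X)=0\) for \(i<c-t\).
\item If \(\pi_qA=0\) for \(q<t\), then \(\varinjlim_{\operatorname{codim}Z\geq c}A^i(X\setminus Z)=0\) for \(i\geq c-t\).
\item If \(\operatorname{codim}Z\geq c\), the map \(\kw^i_Z(X)\to\W^i_Z(X)\) is bijective for \(i\leq c+3\). Consequently \(\W^*(X)=\kw^*(X)[\beta^{-1}]\).
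\end{enumerate}
\end{lemma}
\begin{proof}
Filter by codimension of supports. By purity and the invertibility of \(\eta\), a point \(x\) of codimension \(c'\) contributes the group \((\pi_{c'-i}A)(k(x))\) in degree \(i\). Only points with \(c'\geq c\) occur in (1), and only points with \(c'\leq c-1\) occur in (2), so all contributions vanish. For (3), apply (1) to the cofiber of \(\kw\to\KW\), with \(t=-4\).
\end{proof}

\subsection{Comparison with the filtration by supports}
For a smooth variety \(X\) and \(r\geq0\), write \(K_r^p\) for the kernel of \(\beta^r\) on \(\kw^p(X)\). The next statement is an instance of the standard comparison between coniveau and Postnikov filtrations.

\begin{proposition}\label{criterion}
For \(r\geq1\), the image of the Gersten-Witt differential \(d_{4r+1}\) in \(E_{4r+1}^{p,0}\) is isomorphic to
\[\frac{K_r^p+\beta\,\kw^{p+4}(X)}{K_{r-1}^p+\beta\,\kw^{p+4}(X)}.\]
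\end{proposition}
\begin{proof}
Set \(D^{c,i}(A)=\varinjlim_{\operatorname{codim}Z\geq c}A^i_Z(X)\) and \(D^c=D^{c,p}(\KW)\). The exact couple of \cite{BW} consists of the sequences
\begin{equation}\label{couple}
E_1^{c,p-1-c}\longrightarrow D^{c+1}\xrightarrow{\alpha}D^c\longrightarrow E_1^{c,p-c},
\end{equation}
where \(E_1^{c,q}=0\) unless \(4\) divides \(q\). As for any exact couple, the image of \(d_t\) in \(E_t^{p,0}\) is the subquotient
\[(\ker\alpha^t+\alpha D^{p+1})/(\ker\alpha^{t-1}+\alpha D^{p+1})\]
of \(D^p\).

Let \(c=p+4j-1\) and \(A=\tau_{\geq4j}\KW\). Lemma \ref{vanish}(1), applied to \(\KW/A\), gives \(D^{c,p}(A)\cong D^c\). Lemma \ref{vanish}(2), applied to \(A\), gives \(D^{c,p}(A)\cong A^p(X)\). Hence
\[D^{p+4j-1}\cong\kw^{p+4j}(X)\qquad(j\in\mathbb{Z}),\]
and under these isomorphisms \(\alpha^4\) becomes \(\beta\). We read from \eqref{couple} that the maps
\[D^p\longrightarrow D^{p-1}=\kw^p(X),\qquad\kw^{p+4}(X)=D^{p+3}\longrightarrow D^{p+1}\]
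are onto and that \(D^{p-4r+3}\to D^{p-4r}\) is injective. Thus \(\ker\alpha^{4r+1}\) and \(\ker\alpha^{4r}=\ker\alpha^{4r-3}\) are the preimages in \(D^p\) of \(K_r^p\) and \(K_{r-1}^p\), while \(\alpha D^{p+1}\) maps onto \(\beta\,\kw^{p+4}(X)\). The claim follows.
\end{proof}

\subsection{Euler classes and projective bundles}
We call a vector bundle \emph{oriented} if its determinant is identified with the square of a line bundle. If \(E\to B\) is oriented of rank \(n\), the Koszul complex of the tautological section defines a Thom class in \(\W^n_B(E)\), which is natural in \(B\) and freely generates \(\W^*_B(E)\) over \(\W^*(B)\) (\cite{Ne}). By Lemma \ref{vanish}(3), it lifts uniquely to \(\kw^n_B(E)\). Over an open set where \(E\) is trivial, the lift is the suspension of a unit of \(\kw^0=\W^0\). By Mayer-Vietoris, multiplication by it is therefore an isomorphism
\[\kw^{*-n}(B)\cong\kw^*_B(E).\]
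The pull-back of the Thom class along any section is the \emph{Euler class} \(e(E)\in\kw^n(B)\). It vanishes if \(E\) has a nowhere zero section. Since a product of Thom classes is again a generator, \(e(E\oplus E')\) and \(e(E)e(E')\) agree up to a unit of \(\kw^0(B)\).

\begin{lemma}\label{gysin}
If \(E\to B\) is oriented of even rank \(n>0\), there is a long exact sequence of \(\W(k)[\beta]\)-modules
\[\cdots\to\kw^{i-n}(B)\xrightarrow{e(E)}\kw^i(B)\to\kw^i(\PP(E))\to\kw^{i-n+1}(B)\xrightarrow{e(E)}\cdots.\]
\end{lemma}
\begin{proof}
Consider the localization sequence of \(B=\PP(\mathcal{O})\subseteq\PP(E\oplus\mathcal{O})\). The normal bundle is \(E\), and the complement is a line bundle over \(\PP(E)\). By (K3), restriction to \(B\) identifies \(\kw^*(\PP(E\oplus\mathcal{O}))\) with \(\kw^*(B)\), and it takes the Thom class to \(e(E)\).
\end{proof}

\section{Euler Classes on Products of Grassmannians}
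The following computation is close to those in \cite{We}. We include a proof for the theory \(\kw\).

\begin{proposition}\label{grass}
Let \(a=e(U^\vee\oplus U^\vee)\in\kw^4(G_m)\). For every smooth variety \(S\), we have
\[\kw^*(G_m\times S)=\kw^*(S)[a]/(a^{m+1}).\]
\end{proposition}
\begin{proof}
We use induction on \(m\), the case of the point \(G_0\) being clear. Choose subspaces \(H'\subset H\subset k^{2m+2}\) of dimensions \(2m\) and \(2m+1\), so that \(G_{m-1}=\Gr(2,H')\). The open set \(\Omega=G_m\setminus G_{m-1}\) is the union of an open and a closed stratum
\[\Omega_0=G_m\setminus\Gr(2,H),\qquad Z=\Gr(2,H)\setminus G_{m-1}.\]
Intersecting planes with \(H\) makes \(\Omega_0\) an affine bundle over \(\PP^{2m}\). By (K3), we get \(\kw^*(\Omega_0\times S)=\kw^*(S)\).

Similarly, \(Z\) is an affine bundle over \(\PP(H')=\PP^{2m-1}\). It has the section \(\ell\mapsto\ell\oplus kv\), where \(v\in H\setminus H'\). The normal bundle \(U^\vee\) of \(Z\) restricts to \(\mathcal{O}(1)\oplus\mathcal{O}\) along this section. The Thom space of \(\mathcal{O}(1)\) over \(\PP^{2m-1}\) is the pointed space \(\PP^{2m}\), so (K3) gives \(\kw^*_{Z\times S}(\Omega\times S)=0\). Thus \(\kw^*(\Omega\times S)=\kw^*(S)\).

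Finally, the subvariety \(i:G_{m-1}\to G_m\) is the transversal zero locus of a section of \(U^\vee\oplus U^\vee\). Its localization sequence splits by the above, and we obtain
\[\kw^*(G_m\times S)=\kw^*(S)\oplus i_*\kw^{*-4}(G_{m-1}\times S),\qquad i_*(a^j)=a^{j+1}.\]
This completes the induction.
\end{proof}

In particular
\[\kw^*(G_m\times G_{m'})=\W(k)[\beta][a,b]/(a^{m+1},b^{m'+1}),\]
where \(b=e(V^\vee\oplus V^\vee)\). This ring is concentrated in degrees divisible by \(4\).

\begin{definition}
For \(s\geq1\) and \(h=2^s-1\), we define a vector bundle on \(G_m\times G_{m'}\) by
\[E_s=U\oplus\left(U\otimes\mathrm{Sym}^{2h}V\otimes(\det V)^{-h}\right).\]
\end{definition}

The bundle \(E_s\) has rank \(2^{s+2}\) and determinant \((\det U)^{2^{s+1}}\), so it is oriented. Its Euler classes for varying \(m,m'\) are compatible with restriction. They are thus the truncations of a single power series
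\[e_s=\sum_{i+j\geq2^s}\mu_{ij}\,\beta^{i+j-2^s}a^ib^j,\qquad\mu_{ij}\in\W(k).\]
Note that the monomial \(ab^{N_s}\) comes with the factor \(\beta^{r_s}\).

\begin{proposition}\label{euler}
The coefficients of \(e_s\) have the following properties:
\begin{enumerate}
\item \(\mu_{0j}=0\) for every \(j\);
\item \(\mu_{1j}\) has even rank if \(j<N_s\), and odd rank if \(j=N_s\).
\end{enumerate}
\end{proposition}
\begin{proof}
On \(G_0\times G_{m'}\), the summand \(U\) of \(E_s\) is trivial and the Euler class vanishes. This proves (1).

For (2), we detect Witt classes in K-theory modulo hyperbolic elements, as in \cite{Z2}. Let \(\mathbb{HP}^m\subseteq G_m\) be the open set of planes on which a fixed symplectic form is nondegenerate, and let \(P=\mathbb{HP}^m\times\mathbb{HP}^{m'}\). On \(P\) the bundles \(U\) and \(V\) have trivial determinant, and the quaternionic projective bundle theorem (\cite{PW1}) gives
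\[K_0(P)=\mathbb{Z}[x,y]/(x^{m+1},y^{m'+1}),\qquad x=2-[U],\quad y=2-[V].\]
Duality acts trivially on this ring, so the class of a metabolic complex is divisible by \(2\). Forgetting the form then defines a ring homomorphism
\[\kw^*(G_m\times G_{m'})\longrightarrow\W^{4*}(P)\longrightarrow K_0(P)/2.\]
It is the rank on \(\W(k)\), it sends \(\beta\) to \(1\), and it sends \(e(E)\) to \(\lambda_{-1}(E^\vee)\). In particular \(a\mapsto x^2\) and \(b\mapsto y^2\). Letting \(m,m'\) grow, we find
\[\sum\operatorname{rk}(\mu_{ij})\,x^{2i}y^{2j}=\lambda_{-1}(E_s^\vee)\quad\textrm{in }\FF[[x,y]].\]

The right-hand side can be computed with characters of \(\mathrm{SL}_2\times\mathrm{SL}_2\). Write \(u+u^{-1}\) and \(v+v^{-1}\) for the characters of \(U\) and \(V\), and set \(\chi_l=v^l+v^{-l}\), which is a polynomial in \(y\). The weights of \(E_s\) are \(u^{\pm1}\), each twice, and \(u^{\pm1}v^{\pm2j}\) for \(1\leq j\leq h\). Since
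\[\prod_{\pm,\pm}(1-u^{\pm1}v^{\pm2j})=(u+u^{-1}-\chi_{2j})^2,\]
we obtain
\[\lambda_{-1}(E_s^\vee)\equiv x^2\prod_{j=1}^{h}(x^2+\chi_{2j}^2)\pmod2.\]
Modulo \(2\) we have \(\chi_0=0\), \(\chi_1=y\) and \(\chi_{l+1}=y\chi_l+\chi_{l-1}\). It follows that \(\chi_l\) vanishes to order exactly \(1\) at \(y=0\) when \(l\) is odd. As \(\chi_{2l}=\chi_l^2\), the order of \(\chi_l\) is in general the largest power of \(2\) dividing \(l\). For each \(0\leq i<s\), there are \(2^{s-i-1}\) integers \(1\leq j\leq h\) of \(2\)-adic valuation \(i\). Hence \(\prod_j\chi_{2j}\) has order
\[\sum_{i=0}^{s-1}2^{s-i-1}\cdot2^{i+1}=N_s.\]
The coefficient of \(x^2\) in \(\lambda_{-1}(E_s^\vee)\) thus has order \(2N_s\) in \(y\), which is (2).
\end{proof}

\section{Differentials of Prescribed Length}

\subsection{Algebraically closed fields}
In this subsection \(k\) is algebraically closed, so that \(\W(k)=\FF\).

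\begin{definition}\label{variety}
For a nonempty sequence \(\sigma=(s_1,\dots,s_l)\) of positive integers, we set
\[N=\sum_iN_{s_i},\qquad r=\sum_ir_{s_i},\qquad n=\sum_i2^{s_i+2},\qquad M=(l+1)(N+1)\]
and
\[B=G_l\times G_N,\qquad E=E_{s_1}\oplus\cdots\oplus E_{s_l},\qquad X(\sigma)=\PP(E).\]
\end{definition}

The rank of \(E\) is \(n\), and
\begin{equation}\label{dim}
\dim B=4(l+N)=n+4r,\qquad\dim X(\sigma)=4r+2n-1.
\end{equation}
The variety \(X(\sigma)\) is defined over \(\mathbb{Z}\). It is smooth and projective, and it is cellular as a projective bundle over a cellular base. The diagonal tori of the two Grassmannians act on it, as does the torus scaling the \(2l\) summands of \(E\). At a fixed point of \(B\), the weights of the product of these tori on \(E\) are pairwise distinct. A general one-parameter subgroup therefore has isolated rational fixed points on \(X(\sigma)\).

\begin{theorem}\label{main}
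Let \(X=X(\sigma)\).
\begin{enumerate}
\item We have \(e(E)=\beta^ra^lb^N\).
\item The \(\FF[\beta]\)-module \(\kw^*(X)\) is the direct sum of a free module of rank \(2M-2\) and of one copy of \(\FF[\beta]/\beta^r\), generated in degree \(n+4r\).
\item We have \(\HH^p(X,\mathbf{W})\cong\HH^p(B,\mathbf{W})\oplus\HH^{p-n+1}(B,\mathbf{W})\), of total dimension \(2M\), while
\[\W^0(X)\cong\W^3(X)\cong\FF^{M-1},\qquad\W^1(X)=\W^2(X)=0.\]
\item The only nonzero differential \(d_t\), \(t\geq2\), in the Gersten-Witt spectral sequence is
\[d_{4r+1}:\HH^{n-1}(X,\mathbf{W})\longrightarrow\HH^{n+4r}(X,\mathbf{W}).\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let \(R=\kw^*(B)=\FF[\beta][a,b]/(a^{l+1},b^{N+1})\).
\begin{enumerate}
\item By Proposition \ref{euler}, we can write \(e_s=af_s\) with
\[f_s\equiv\beta^{r_s}b^{N_s}\mod(a,b^{N_s+1}).\]
Since \(a^{l+1}=b^{N+1}=0\), the product of the \(e_{s_i}\) equals \(\beta^ra^lb^N\). The units of \(R\) are congruent to \(1\) modulo \((a,b)\), so they fix this element.
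\item Lemma \ref{gysin} shows that \(\kw^*(X)\) is the direct sum of \(R/(\beta^ra^lb^N)\), in degrees divisible by \(4\), and of the annihilator of \(e(E)\) with degrees raised by \(n-1\). This annihilator is the ideal \((a,b)\), which is free of rank \(M-1\) over \(\FF[\beta]\). In the quotient \(R/(\beta^ra^lb^N)\), the monomial \(a^lb^N\) generates a summand \(\FF[\beta]/\beta^r\), and the other \(M-1\) monomials generate a free complement.
\item The Witt groups are obtained by inverting \(\beta\). By \eqref{bock}, each of the \(2M-1\) generators just listed contributes one class to \(\HH^*(X,\mathbf{W})\) in its own degree. The kernel of \(\beta\) is one-dimensional, in degree \(n+4\), and contributes one more class in degree \(n-1\).
\item By Proposition \ref{criterion} and (2), the image of \(d_{4j+1}\) in column \(p\) is \(\FF\) for \((j,p)=(r,n+4r)\), and zero for all other pairs with \(j\geq1\).\qedhere
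\end{enumerate}
\end{proof}

\begin{corollary}\label{sharp}
Every \(r\geq1\) arises from some sequence \(\sigma\), which can be chosen so that \(X_r:=X(\sigma)\) has dimension \(4r+O(r/\log r)\).
\end{corollary}
\begin{proof}
The increasing sequence \((r_s)=(1,5,17,49,\dots)\) satisfies \(r_{s+1}\leq5r_s\). Let \(S\) be such that \(r_S\leq r<r_{S+1}\). The greedy algorithm writes \(r\) as a sum of terms \(r_s\) with \(s\leq S\), each used at most four times. For the resulting sequence,
\[n\leq4\sum_{s\leq S}2^{s+2}<2^{S+5}.\]
Now \(r<r_{S+1}\) gives \(\log r=O(S)\), and \(r_S\leq r\) gives \(2^S\leq r/(S-1)\) when \(S\geq2\). So \(n=O(r/\log r)\), and we conclude by \eqref{dim}.
\end{proof}

\begin{corollary}\label{motive}
Over \(\mathbb{C}\), the varieties \(X(\sigma)\) and \(B\times\PP^{n-1}\) have isomorphic Milnor-Witt motives, but their Witt groups \(\W^0\) are \(\FF^{M-1}\) and \(\FF^M\) respectively.
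\end{corollary}
\begin{proof}
Apply Lemma \ref{gysin} to the trivial bundle of rank \(n\), whose Euler class is zero. We find that \(\W^0(B\times\PP^{n-1})=\FF^M\) and that, in each degree, the two varieties have isomorphic Witt sheaf cohomology. They also have isomorphic Chow groups.

Both varieties are defined over \(\mathbb{R}\), together with \(\mathbb{G}_m\)-actions having isolated rational fixed points. By the main theorem of \cite{FY}, their Milnor-Witt motives over \(\mathbb{R}\) are direct sums of objects
\[\mathbb{Z}(i)[2i],\qquad\mathbb{Z}/2^t\eta(i)[2i]\quad(t\geq0),\qquad\mathbb{Z}/\mathbf{s}[i],\]
where \(\mathbf{s}\in\mathrm{GW}(\mathbb{R})\) has rank one. Over \(\mathbb{C}\) we have \(2\eta=0\) and \(\mathbf{s}=1\), so both motives become sums of copies of \(\mathbb{Z}(i)[2i]\) and \(\mathbb{Z}/\eta(i)[2i]\). The number of summands \(\mathbb{Z}(i)[2i]\) is the dimension of \(\HH^i(-,\mathbf{W})\). A summand \(\mathbb{Z}/\eta(i)[2i]\) adds one to the ranks of \(\mathrm{CH}^i\) and \(\mathrm{CH}^{i+1}\), so the Chow groups determine the remaining multiplicities by induction on \(i\).
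\end{proof}

\subsection{Arbitrary base fields}
We return to a perfect field \(k\) of characteristic not \(2\). By Proposition \ref{euler},
\begin{equation}\label{e1}
e_1=af,\qquad f\equiv\mu b+\nu\beta b^2\mod(a,b^3),
\end{equation}
where \(\mu\in\mathrm{I}(k)\) and \(\nu\in\W(k)\) has odd rank. The coefficient \(\mu\) need no longer vanish. We kill it by means of a second projective bundle.

\begin{theorem}\label{allfields}
Let \(\sigma=(1,\dots,1)\) have length \(r\), and let \(Y\) be the projectivization of \(E_1\) over \(G_1\times G_1\). Then \(X=X(\sigma)\times Y\) is smooth, projective and cellular of dimension \(20r+14\), and its Gersten-Witt spectral sequence has \(d_{4r+1}\neq0\).
\end{theorem}
\begin{proof}
Here \(N=2r\) and \(n=8r\), so \(\dim X(\sigma)=20r-1\), while \(\dim Y=15\). The variety \(X\) is a tower of two projective bundles over \(G_r\times G_{2r}\times G_1\times G_1\). By Proposition \ref{grass}, the \(\kw\)-cohomology of this base is
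\[R=\W(k)[\beta][a,b,a',b']/(a^{r+1},b^{2r+1},a'^2,b'^2).\]
By \eqref{e1}, the Euler classes of the two bundles are, up to units,
\[e=a^rf^r,\qquad e'=\mu a'b'.\]
By Lemma \ref{gysin}, the cohomology of the first projective bundle is \(R/(e)\) in degrees divisible by \(4\), and it vanishes in degrees congruent to \(1\) modulo \(4\). A second application of the lemma gives
\[\kw^{4*}(X)=R/(e,e').\]
Let \(p=12r+8\). This is the top degree of \(R\), so \(\kw^{p+4}(X)=0\). Consider
\[z=\nu^ra^rb^{2r}a'b'\in\kw^p(X).\]
Formula \eqref{e1} shows that \(e\equiv\nu^r\beta^ra^rb^{2r}\) modulo \(\mu\). Thus \(\beta^rz\equiv a'b'e\) modulo \(e'\), and \(\beta^rz=0\) in \(\kw^*(X)\).

On the other hand, reduce the coefficients modulo \(\mathrm{I}(k)\). The ideal \((e,e')\) becomes \((\beta^ra^rb^{2r})\), which does not contain the image \(\beta^{r-1}a^rb^{2r}a'b'\) of \(\beta^{r-1}z\). Hence \(z\in K_r^p\setminus K_{r-1}^p\), and Proposition \ref{criterion} applies.
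\end{proof}

\section{The Atiyah-Hirzebruch Spectral Sequence for \(\KO\)}
In this section \(k=\mathbb{C}\), and varieties are identified with their spaces of complex points. Let \(T\) be a finite complex with cells in even dimensions only. The operator \(Sq^2\) is then a derivation of square zero on \(\HH^*(T,\FF)\). We denote its cohomology ring by \(h^*(T)\).

Recall the following properties of the multiplicative spectral sequence
\[E_2^{p,q}=\HH^p(T,\KO^q(\mathrm{pt}))\Longrightarrow\KO^{p+q}(T),\]
in which \(\eta\) now stands for the generator of \(\KO^{-1}(\mathrm{pt})\) (\cite[Proposition 1]{KH1}, \cite[\S3.1]{Z1}).
\begin{enumerate}
\item[(A1)] We have \(E_3^{*,-1}=h^*(T)\), and \(\eta:E_3^{*,-1}\to E_3^{*,-2}\) is injective. The map \(\eta:E_3^{*,0}\to h^*(T)\) is the surjective ring homomorphism induced by reduction modulo \(2\).
\item[(A2)] If \(d_t\) is the first nonzero differential with \(t\geq3\), then \(t\equiv2\bmod8\) and \(d_t\) is nonzero on \(E_t^{*,0}\).
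\end{enumerate}
The terms of odd total degree are those in the rows \(q\equiv-1\bmod8\), and every differential starts or ends in odd total degree. So the spectral sequence collapses at \(E_3\) if and only if
\begin{equation}\label{count}
\prod_{i=0}^3|\KO^{2i-1}(T)|=|h^*(T)|.
\end{equation}

We keep the notation of Definition \ref{variety}. For \(0\leq i\leq l\) and \(0\leq j\leq N\), let \(X_{ij}\) be the restriction of \(X(\sigma)\) to \(G_i\times G_j\). By \cite{KH1} and the K\"unneth formula,
\[h^*(G_i\times G_j)=\FF[\bar a,\bar b]/(\bar a^{i+1},\bar b^{j+1}),\]
where \(\bar a\) and \(\bar b\) are the classes of \(c_2(U)^2\) and \(c_2(V)^2\), of degree \(8\).

\begin{lemma}\label{sq}
There is a class \(\xi\in h^{2n-2}(X(\sigma))\) such that \(h^*(X_{ij})\) is free over \(h^*(G_i\times G_j)\) with basis \(1,\xi\), for all \(i,j\).
\end{lemma}
\begin{proof}
All Chern classes are taken modulo \(2\). The splitting principle gives
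\[c_{2^{s+2}}(E_s)=c_2(U)^2\prod_{q=1}^{2^s-1}\left(c_2(U)^2+q\,c_1(V)^2(c_1(U)^2+c_1(V)^2)\right).\]
Squares are cycles for \(Sq^2\), and \(c_1(V)^2\) is a boundary. Hence \(c_n(E)\) represents \(\bar a^{n/4}\in h^*(B)\), which is zero because \(n/4\geq2l>l\). Choose \(w\in\HH^{2n-2}(B,\FF)\) with \(Sq^2w=c_n(E)\).

Let \(\tau=c_1(\mathcal{O}(1))\) and \(Q=E/\mathcal{O}(-1)\). As \(c_1(E)=0\), we have
\[Sq^2c_{n-1}(Q)=c_1(Q)c_{n-1}(Q)=\tau c_{n-1}(Q)=c_n(E).\]
So \(\xi=c_{n-1}(Q)+w\) is a cycle. It is monic of degree \(n-1\) in \(\tau\), whence \(1,\tau,\dots,\tau^{n-2},\xi\) is a basis of \(\HH^*(X_{ij},\FF)\) over \(\HH^*(G_i\times G_j,\FF)\). Since \(Sq^2\tau^{2q-1}=\tau^{2q}\), the elements \(\tau,\dots,\tau^{n-2}\) span an acyclic direct summand.
\end{proof}

\begin{theorem}\label{ko}
In the Atiyah-Hirzebruch spectral sequence for \(\KO^*(X(\sigma))\), the first nonzero differential after \(d_2\) is \(d_{8r+2}\).
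\end{theorem}
\begin{proof}
Suppose first that \((i,j)\neq(l,N)\). The class \(e(E)=\beta^ra^lb^N\) vanishes on \(G_i\times G_j\). By Lemma \ref{gysin}, the four Witt groups of \(X_{ij}\) have total dimension \(2(i+1)(j+1)\), which by Lemma \ref{sq} is the dimension of \(h^*(X_{ij})\). In view of \eqref{zib} and \eqref{count}, the spectral sequence of \(X_{ij}\) collapses at \(E_3\).

For \(X=X(\sigma)\) itself, the two dimensions are \(2M-2\) and \(2M\) by Theorem \ref{main} and Lemma \ref{sq}. So there is a first nonzero differential \(d_t\) with \(t\geq3\), and \(t\equiv2\bmod8\) by (A2). If \(x\in E_t^{*,0}\) satisfies \(\eta x=0\), then \(\eta d_tx=0\), and \(d_tx=0\) by (A1). Using Bott periodicity and (A2), we see that \(d_t\) induces a nonzero derivation
\[\partial:h^*(X)\longrightarrow h^{*+t}(X).\]
By Lemma \ref{sq}, the ring \(h^*(X)\) is generated by \(\bar a,\bar b,\xi\) and lives in degrees congruent to \(0\) or \(6\) modulo \(8\). Thus \(\partial\bar a=\partial\bar b=0\), and \(\partial\xi\) is a nonzero polynomial in \(\bar a\) and \(\bar b\). By naturality, it restricts to zero on \(X_{l-1,N}\) and on \(X_{l,N-1}\). This forces
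\[\partial\xi=\bar a^l\bar b^N.\]
Comparing degrees and using \eqref{dim}, we get \(t=8(l+N)-(2n-2)=8r+2\).
\end{proof}

\end{document}
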